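\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Global Estimates for Generalized Forchheimer Flows\\ of Slightly Compressible Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pressure equation for generalized Forchheimer flows of slightly compressible fluids with time-dependent Dirichlet data. Hoang and Kieu bounded the pressure gradient and time derivative up to the boundary by exponential functions of the data and of a negative power of time. We replace these bounds by power laws with optimal exponents, under weaker assumptions on the domain and the data. The dependence of the gradient on the boundary data's modulus of continuity in time is determined up to a constant factor for every concave $C^1$ modulus. The initial data drop out of the estimates after a finite time, whose order is also optimal. For time-independent boundary data, we show that the global attractor in $L^\alpha$, $1<\alpha<\infty$, exists if and only if $\alpha$ is at least an explicit threshold. This answers a question of Hoang and Kieu.
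\end{abstract}

\section{Introduction}\label{intro}

Forchheimer's equations correct Darcy's law for flows in porous media that are fast enough for inertia to matter. For a slightly compressible fluid they lead to the equation $p_t=\nabla\cdot(K(|\nabla p|)\nabla p)$ for the pressure, where $K(\xi)$ is comparable to $(1+\xi)^{-a}$ for some $a\in(0,1)$; see \cite{ABHI,HIKS}. Interior estimates for this equation are in \cite{HK1}, and maximum estimates for heterogeneous media are in \cite{CH}.

The work closest to ours is that of Hoang and Kieu \cite{HK2}. They bound $\nabla p$ and $p_t$ on the whole of a $C^2$ domain in $\R^n$. The boundary data $\Psi$ are $C^2$ in space and $C^1$ in time, and the initial data are measured in $L^\alpha$ with $\alpha\ge2$ and $\alpha>\alpha_*=an/(2-a)$. Their bounds are exponential in the data and in a negative power of $t$. They leave open the existence of an absorbing ball and of the global attractor \cite[Remark 6.7]{HK2}.

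In this paper we find the correct size of these bounds. Let $\cN=\|p(0)-\Psi(0)\|_{L^\alpha}$ and $\kappa=(2-a)(\alpha-\alpha_*)$. Our main result, Theorem \ref{main}, states that for $\alpha>\max\{1,\alpha_*\}$ and all $t>0$,
\begin{equation}\label{intro1}
\|\nabla p(t)\|_{L^\infty}\le C\Big(\Lambda(t)+t^{-\frac{n+\alpha}{\kappa}}\cN^{\frac{2\alpha}{\kappa}}\Big).
\end{equation}
For $t\ge C\cN^a$ the last term can be omitted, and $\alpha=\alpha_*>1$ is then allowed. The number $\Lambda(t)$ depends only on the boundary data. It is finite when they are $C^{1,\rm Dini}$ in space and $C^{1/2,\rm Dini}$ in time. If they are H\"older continuous in time with exponent $\beta\in(1/2,1]$ and constant $L$, then
\begin{equation}\label{intro2}
\Lambda(t)\le 1+\cD(t)+C\min\Big\{L^{\frac1{1-a\beta}},\ (L^2t^{2\beta-1})^{\frac1{2-a}}\Big\},
\end{equation}
where $\cD(t)$ is a spatial $C^{1,\rm Dini}$ seminorm. The domain needs only an exterior $C^{1,\rm Dini}$ condition. We prove matching lower bounds for both terms in \eqref{intro1} and for the time $\cN^a$. Here optimality is meant up to constant factors and the additive $1$ in $\Lambda$. We do not study whether the Dini conditions in space can be weakened.

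Much is known for related equations. Boundary regularity of the gradient for quasilinear and $p$-Laplace type problems is treated in \cite{Lie86,CD,Lie93,Bog}. For uniformly parabolic equations, boundary Lipschitz estimates under Dini conditions go back to Kamynin and Khimchenko; see \cite{AT} for recent results and the history. Antonini \cite{Ant} proves an interior gradient bound in terms of the oscillation for general Orlicz growth, and our Theorem \ref{local} is its counterpart up to the boundary. The exponents in our $L^\alpha$--$L^\infty$ estimate are those known for the singular $p$-Laplace equation \cite{DiB,CoH}, and $\cN^a$ is the familiar bound for its extinction time \cite{DiB}. Time derivatives are bounded by B\'enilan and Crandall \cite{BC} for homogeneous operators, and by Lee, Lian, Yun and Zhang \cite{LLYZ} for degenerate equations such as the $p$-Laplace equation with exponent above $2$. The Forchheimer operator is not homogeneous and has subquadratic growth. To our knowledge, the sharp global estimates \eqref{intro1} and \eqref{intro2}, the lower bound in Theorem \ref{optb}, and the time derivative inequality in Proposition \ref{ptlocal} are new.

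Sections \ref{prelim} and \ref{previous} describe the problem and the results we quote. Section \ref{sup} estimates the pressure by a variant of Nash's method \cite{Nash} with a moving truncation level. Section \ref{bdry} constructs a boundary barrier on cylinders scaled to the size of the gradient, in the spirit of intrinsic scaling \cite{DiB}. It replaces the exponential change of unknown that causes the loss in \cite{HK2}. Section \ref{grad} carries the boundary estimate inside by the doubling of variables of Kruzhkov and Ishii--Lions (see \cite{IL,AC}) and proves the main theorem. Section \ref{time} treats $p_t$ by a second doubling, penalized by the Forchheimer dissipation potential. Section \ref{opt} gives the lower bounds, and section \ref{attr} settles the question of the attractor.

\section{Preliminaries}\label{prelim}

Let $n\ge2$. The generalized Forchheimer law relates the velocity $v$ to the pressure by $g(|v|)v=-\nabla p$, where
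\[
g(s)=a_0+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N},\qquad N\ge1,\quad 0<\alpha_1<\dots<\alpha_N,\quad a_i>0.
\]
Define $K$ by $K(sg(s))=1/g(s)$ for $s\ge0$, and put $H(\xi)=2\int_0^\xi K(r)r\,dr$. Throughout, $1<\alpha<\infty$ and
\[
a=\frac{\alpha_N}{1+\alpha_N},\qquad m=2-a,\qquad \alpha_*=\frac{an}{m},\qquad \kappa=m\alpha-an.
\]
Thus $\kappa$ has the sign of $\alpha-\alpha_*$, and $\kappa+2n=m(n+\alpha)$. Since $g(s)$ is comparable to $(1+s)^{\alpha_N}$,
\begin{equation}\label{K}
c(1+\xi)^{-a}\le K(\xi)\le C(1+\xi)^{-a},\qquad H(\xi)\le C\xi^m .
\end{equation}

For $\xi,v\in\R^n$, let
\[
X(\xi)=K(|\xi|)\xi,\qquad \cA(\xi)=DX(\xi),\qquad \cR(v)=\int_0^{|v|}sg(s)\,ds .
\]
The map $\nabla\cR(v)=g(|v|)v$ is the inverse of $X$. The Hessian $\nabla^2\cR(v)$ is locally H\"older continuous, and its eigenvalues lie between $g(|v|)$ and $g(|v|)/(1-a)$. Hence $\cA$ is symmetric and locally H\"older continuous, and
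\begin{equation}\label{ell}
\cA(\nabla\cR(v))\nabla^2\cR(v)=I,\qquad (1-a)K(|\xi|)I\le\cA(\xi)\le K(|\xi|)I .
\end{equation}
Also $\cR(v)\le C(1+|v|)^{m/(1-a)}$. Young's inequality for the mutually inverse functions $sg(s)$ and $\xi K(\xi)$ gives
\begin{equation}\label{young}
G|z|\le\mu\cR(z/\mu)+\mu H(G)/2\qquad(z\in\R^n,\ G\ge0,\ \mu>0).
\end{equation}

Fix a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\int_0^1\omega(r)r^{-1}dr<\infty$. Let $U\subset\R^n$ be a bounded domain with boundary $\Gamma$. We assume that for each $x_0\in\Gamma$ there is a unit vector $e$ such that
\begin{equation}\label{dom}
(x-x_0)\cdot e\ge-|x-x_0|\,\omega(|x-x_0|)\quad\text{for all }x\in\bar U.
\end{equation}
For suitable $\omega$, this holds for all $C^{1,\rm Dini}$ domains and all convex domains. For $C^2$ domains, $\omega$ can be taken linear. Condition \eqref{dom} implies a uniform exterior cone condition.

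We write
\[
\cL u=u_t-\nabla\cdot X(\nabla u)=u_t-\tr(\cA(\nabla u)\nabla^2u).
\]
Since $\cL(-u)=-\cL u$, each upper estimate below has a matching lower one. We will often use the comparison principle: if $u,W$ are $C^{2,1}$ in $U\times(t_1,t_2)$ and continuous on its closure, $\cL u\le0\le\cL W$, and $u\le W$ on the parabolic boundary, then $u\le W$. The linear proof applies, because $\nabla u=\nabla W$ at an interior maximum of $u-W-\eps t$.

\section{Previous results}\label{previous}

Consider the problem
\begin{equation}\label{ibvp}
\cL p=0\ \text{ in }U\times(0,\infty),\qquad p=\Psi\ \text{ on }\Gamma\times(0,\infty),\qquad p(\cdot,0)=p_0,
\end{equation}
where $\Psi$ and $\nabla\Psi$ are continuous on $\bar U\times[0,\infty)$. Put $\bar p=p-\Psi$ and $\cN=\|\bar p(0)\|_{L^\alpha}$.

\textbf{Solutions.} A solution of \eqref{ibvp} is a function in
\[
C(\bar U\times(0,\infty))\cap C^{2,1}(U\times(0,\infty))\cap C([0,\infty);L^\alpha(U))
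\]
that satisfies it. No derivative is assumed to exist on $\Gamma$. Existence and uniqueness are proved in Proposition \ref{exist}.

\textbf{Constants and norms.} Positive constants $C,c,C_i,c_i$ depend only on $n,g,U,\omega$ and the exponents $\alpha,\beta$ involved. Those without a subscript may change from line to line. Norms are taken over $U$. We write $\Lip f$ for the Euclidean Lipschitz constant of $f$ on $\bar U$, so that $\|\nabla f\|_{L^\infty}\le\Lip f$.

\textbf{Boundary data.} Let $\cD(T)$ be the least number such that
\[
|\nabla\Psi(x,t)|\le\cD(T),\qquad |\Psi(y,t)-\Psi(x,t)-\nabla\Psi(x,t)\cdot(y-x)|\le\cD(T)|y-x|\,\omega(|y-x|)
\]
for $x,y\in\bar U$ and $t\in[0,T]$. Then $\Lip\Psi(t)\le C\cD(T)$ for these $t$. Define
\begin{gather*}
\sigma_T(h)=\sup\big\{\|\Psi(t)-\Psi(t')\|_{L^\infty}:\ t,t'\in[0,T],\ |t-t'|\le h\big\},\\
J_T(\tau)=\int_0^\tau\sigma_T(h)h^{-3/2}\,dh,
\end{gather*}
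and
\begin{equation}\label{Lambda}
\Lambda(T)=\min\big\{\Lambda\ge1+\cD(T):\ J_T(\Lambda^a)\le\Lambda^{m/2}\big\}.
\end{equation}

The function $\sigma_T$ is nondecreasing, subadditive, and constant for $h\ge T$. In particular $\sigma_T(\theta h)\le(1+\theta)\sigma_T(h)$ for $\theta\ge0$. It follows that its least concave majorant $\hat\sigma_T$ is at most $2\sigma_T$, and that
\begin{equation}\label{J}
\sigma_T(\tau)\le\tau^{1/2}J_T(\tau),\qquad J_T(\theta\tau)\le2\theta^{1/2}J_T(\tau)\ \ (\theta\ge1),\qquad J_T(\infty)\le3J_T(T).
\end{equation}
Unless stated otherwise, we assume that $\cD(T)$ and $J_T(T)$ are finite for all $T$. Then $\Lambda(T)$ is finite and nondecreasing in $T$. If $\sigma_T(h)\le Lh^\beta$ with $1/2<\beta\le1$, then $J_T(\tau)\le CL\min\{\tau,T\}^{\beta-1/2}$, which gives \eqref{intro2}.

For comparison, \cite[Theorem 7.2]{HK2} has, for $0<t\le3$, the form
\[
\|\nabla p(t)\|_{L^\infty}\le\mathcal P_1\,t^{-e_1}(1+\cN)^{e_2}\exp\big(\mathcal P_2\,t^{-e_3}(1+\cN)^{e_4}\big).
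\]
Here $e_i>0$, and $\mathcal P_1,\mathcal P_2$ grow like powers of norms of $\Psi$ and its derivatives. The large-time estimates and the estimates of $p_t$ in \cite[Theorems 7.3, 8.2, 8.3]{HK2} contain similar exponentials.

Our proofs use only the following classical consequences of the De Giorgi--Nash and Schauder theories.

\begin{theorem}[cf. \cite{LSU}, Chapters III--V]\label{classical}
Let $F\in C^1(\R^n;\R^n)$, with $DF$ symmetric, positive definite and locally H\"older continuous. Consider $u_t=\nabla\cdot F(\nabla u)$.

{\rm (i)} Suppose the eigenvalues of $DF$ lie between two positive constants, and $U$ satisfies a uniform exterior cone condition. Then any continuous data on the parabolic boundary are attained by a solution in $C(\bar U\times[0,\infty))\cap C^{2,1}(U\times(0,\infty))$.

{\rm (ii)} A $C^{2,1}$ solution with $|u|+|\nabla u|\le G$ in an open set satisfies a $C^{2+\gamma,1+\gamma/2}$ bound on each compact subset. The exponent $\gamma>0$ and the bound depend only on the two sets, on $G$, and on the ellipticity and H\"older constants of $DF$ on $\{|\xi|\le G\}$.
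\end{theorem}

\section{$L^\infty$-estimates}\label{sup}

We treat the boundary data and the initial data separately. Let
\[
\cM(t)=\min\{\Lambda(t),\Lambda(t)^{m/2}t^{1/2}\},
\]
which is nondecreasing in $t$.

\begin{lemma}\label{ref}
Let $p^*\in C(\bar U\times[0,\infty))$ solve \eqref{ibvp} with $p_0=\Psi(0)$. Then $\|p^*(T)-\Psi(T)\|_{L^\infty}\le C\cM(T)$ for all $T>0$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(T)$ and fix $x_1\in U$. The function $V_\mu(x)=\mu\cR((x-x_1)/\mu)$ satisfies $\nabla\cdot X(\nabla V_\mu)=n/\mu$.

Suppose $T\le\Lambda^a$, and let $G=C\Lambda$ bound $\Lip\Psi(t)$ on $[0,T]$. The function
\[
W=\Psi(x_1,T)+\sigma_T(T)+V_\mu(x)+\mu H(G)/2+nt/\mu
\]
satisfies $\cL W=0$, and $W\ge\Psi$ on $\bar U\times[0,T]$ by \eqref{young}. Hence $p^*\le W$. Evaluating at $(x_1,T)$, minimizing in $\mu$ and using \eqref{J}, we get
\[
(p^*-\Psi)(x_1,T)\le\sigma_T(T)+\sqrt{2nH(G)T}\le C\Lambda^{m/2}T^{1/2}.
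\]

Suppose $T>\Lambda^a$. By \eqref{J}, $\sigma_T(\Lambda^a)\le\Lambda$. So the average $q(t)=\Lambda^{-a}\int_{t-\Lambda^a}^t\Psi(x_1,\max\{t',0\})\,dt'$ satisfies $|q'|\le\Lambda^{1-a}$ and $|\Psi-q|\le C\Lambda$ on $\bar U\times[0,T]$. Take $\mu=n\Lambda^{a-1}$. Then $0\le V_\mu\le C\Lambda^{a-1}\Lambda^m=C\Lambda$ on $\bar U$. For large $C$, the function $W=q+C\Lambda-V_\mu$ satisfies $W\ge\Psi$ and $\cL W=q'+n/\mu\ge0$. Thus $p^*-\Psi\le C\Lambda$.

The lower bounds follow by symmetry.
\end{proof}

Now let $p,\tilde p$ be two solutions with the same boundary data, and let $w=p-\tilde p$. For $k>0$ and $\eps\ge0$, put
\[
v=(|w|-k-\eps t)_+,\qquad y(t)=\int_Uv^\alpha dx.
\]
The support of $v(t)$ is compact in $U$, locally uniformly in $t>0$. Testing the equation for $w$ with $v^{\alpha-1}\sgn w$ gives
\begin{equation}\label{energy}
\frac{y'}{\alpha}+(\alpha-1)\int_{\{v>0\}}v^{\alpha-2}\big(X(\nabla p)-X(\nabla\tilde p)\big)\cdot\nabla w\,dx+\eps\int_Uv^{\alpha-1}dx=0 .
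\end{equation}
(If $\alpha<2$, use $(v+\eta)^{\alpha-1}-\eta^{\alpha-1}$ in place of $v^{\alpha-1}$, and let $\eta\downarrow0$ by monotone convergence.) Taking $\eps=0$ and $k\downarrow0$, we obtain
\begin{equation}\label{contr}
\|p(t)-\tilde p(t)\|_{L^\alpha}\le\|p(0)-\tilde p(0)\|_{L^\alpha}.
\end{equation}

\begin{theorem}\label{smooth}
Let $\alpha\ge\alpha_*$, and suppose $|\nabla\tilde p|\le G$ on $U\times(0,T]$, where $G\ge1$. For $k\ge0$, put $\cN_k=\|(|w(0)|-k)_+\|_{L^\alpha}$. There is $C_0\ge1$ such that the following hold for $0<t\le T$.

{\rm (i)} If $\alpha>\alpha_*$, then
\begin{equation}\label{sm1}
\|w(t)\|_{L^\infty}\le C\Big(t^{-n/\kappa}\cN_0^{m\alpha/\kappa}+\cN_0(G^a/t)^{n/(2\alpha)}\Big).
\end{equation}

{\rm (ii)} If $t\ge C_0\cN_k^a$, then
\begin{equation}\label{sm2}
\|w(t)\|_{L^\infty}\le k+C\min\{G,G^{m/2}t^{1/2}\}\,e^{-ct/G^a}.
\end{equation}
\end{theorem}

\begin{proof}
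We work with $k>0$. The statements for $k=0$ follow by letting $k\downarrow0$, since $\cN_k\le\cN_0$. We may assume $\cN_k>0$, as otherwise $|w|\le k$ by \eqref{energy}.

\textbf{Step 1.} At a time when $y>0$, set
\[
D=\int_{\{v>0\}}v^{\alpha-2}\frac{|\nabla v|^2}{(G+|\nabla v|)^a}\,dx,\qquad \ell=\frac{y}{4\int_Uv^{\alpha-1}dx},\qquad\gamma=\frac{\alpha(n-1)}{n}.
\]
By \eqref{K}, \eqref{ell} and \eqref{energy}, $-y'\ge c(D+\eps y/\ell)$. The choice of $\ell$ gives $\int_{\{v>2\ell\}}v^\alpha dx\ge y/2$. So the Sobolev inequality in $W_0^{1,1}(U)$, applied to $(v^\gamma-\ell^\gamma)_+$, yields
\[
y^{1-1/n}\le C\int_{\{v>\ell\}}v^{\gamma-1}|\nabla v|\,dx.
\]
For $q\in\{m,2\}$ we have $v^{\gamma-1}=v^{(\alpha-2)/q}\,v^{\alpha(1-1/q)}\,v^{-e_q}$, where $e_m=\kappa/(nm)\ge0$ and $e_2=\alpha/n$. Apply H\"older's inequality with $q=m$ where $|\nabla v|\ge G$, and with $q=2$ elsewhere. This gives
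\[
y^{1-1/n}\le CD^{1/m}y^{1-1/m}\ell^{-\kappa/(nm)}+C(G^aD)^{1/2}y^{1/2}\ell^{-\alpha/n}.
\]
Therefore $Y=y^{1/\alpha}$ satisfies
\begin{equation}\label{ode}
-\frac{Y'}{Y}\ge c\Big(\min\{P_1,P_2\}+\frac\eps\ell\Big),\qquad P_1=\Big(\frac{\ell^\kappa}{Y^{m\alpha}}\Big)^{1/n},\quad P_2=G^{-a}\Big(\frac\ell Y\Big)^{2\alpha/n}.
\end{equation}
H\"older's inequality on $U$ gives $\ell\ge cY$, and hence
\begin{equation}\label{P}
P_1\ge cY^{-a},\qquad P_2\ge cG^{-a}.
\end{equation}

\textbf{Step 2.} Let $\eps>0$ and define
\[
\tau_0(Y)=Y^a,\qquad\tau_1(Y)=(Y^{m\alpha}\eps^{-\kappa})^{\frac1{n+\kappa}},\qquad\tau_2(Y)=(G^{an}Y^{2\alpha}\eps^{-2\alpha})^{\frac1{n+2\alpha}}.
\]
The weighted arithmetic--geometric mean inequality eliminates $\ell$: for $i=1,2$ it gives $P_i+\eps/\ell\ge1/\tau_i(Y)$. Together with \eqref{ode} and \eqref{P}, this shows that
\[
-\big(\tau_i(Y)+\tau_2(Y)\big)Y'/Y\ge c\quad\text{for both $i=0$ and $i=1$.}
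\]
Each $\tau_i$ is a multiple of a positive power of $Y$, and $Y(0)=\cN_k$. Integrating, we find that $Y(t)=0$, that is $|w(t)|\le k+\eps t$, whenever
\[
t>C_1\big(\min\{\tau_0(\cN_k),\tau_1(\cN_k)\}+\tau_2(\cN_k)\big).
\]
For large $C$, we have $\tau_2(\cN_k)\le t/(3C_1)$ if $\eps t\ge C\cN_k(G^a/t)^{n/(2\alpha)}$. When $\kappa>0$, we have $\tau_1(\cN_k)\le t/(3C_1)$ if $\eps t\ge Ct^{-n/\kappa}\cN_k^{m\alpha/\kappa}$. Choosing $\eps$ accordingly proves (i). Using $\tau_0$ instead of $\tau_1$, we obtain for $\kappa\ge0$ that
\begin{equation}\label{sm3}
\|w(t)\|_{L^\infty}\le k+C\cN_k(G^a/t)^{n/(2\alpha)}\quad\text{if }t\ge3C_1\cN_k^a .
\end{equation}

\textbf{Step 3.} Take $\eps=0$. By \eqref{ode} and \eqref{P}, $(Y^a)'\le-c$ while $Y\ge G$, and $Y'\le-cG^{-a}Y$ while $0<Y\le G$. If $C_0$ is large and $t\ge C_0\cN_k^a$, it follows that $Y(t/4)\le\min\{\cN_k,G\}$, and then
\[
Y(t/2)\le\min\{\cN_k,G\}e^{-c\theta},\qquad\theta=t/G^a .
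\]
Applying \eqref{sm3} with initial time $t/2$ gives
\[
\|w(t)\|_{L^\infty}\le k+C\min\{\cN_k,G\}\,\theta^{-n/(2\alpha)}e^{-c\theta}.
\]
This is \eqref{sm2} when $\theta\ge1$. When $\theta<1$, use $\cN_k\le t^{1/a}=G\theta^{1/a}$ and $1/a-n/(2\alpha)\ge1/2$, and note that $G\theta^{1/2}=G^{m/2}t^{1/2}$.
\end{proof}

\section{Gradient estimates on the boundary}\label{bdry}

If $\cL p=0$ and $\lambda\ge1$, then $u(x,s)=p(x,t+\lambda^as)/\lambda$ satisfies
\begin{equation}\label{scaled}
u_s=\tr\big(\tilde\cA(\nabla u)\nabla^2u\big),\qquad \nu I\le\tilde\cA(\xi)\le\nu^{-1}I\quad\text{for }\tfrac14\le|\xi|\le6 .
\end{equation}
Here $\tilde\cA(\xi)=\lambda^a\cA(\lambda\xi)$, and $\nu\in(0,1)$ depends only on $g$. We fix $\nu$ so small that the bounds in \eqref{scaled} also hold when $\cA$ is replaced by $\cA+\eps I$ with $0\le\eps\le\lambda^{-a}$. Our barrier keeps its gradient in the range where these bounds apply.

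\begin{proposition}\label{barrier}
There is $\delta=\delta(n,\nu)\in(0,1/8]$ with the following property. Let $E$ be continuous and nondecreasing on $[0,\infty)$. Suppose that $E(\rho)/\rho^2$ is positive and nonincreasing for $\rho>0$, and that $\int_0^RE(\rho)\rho^{-2}d\rho\le\delta$. Suppose also that $0\in\Gamma$ and $x_n\ge-E(|x|)$ on $\bar U$. Put
\[
r=(|x|^2-s)^{1/2},\qquad Q=\{(x,s)\in U\times(-\infty,0]:\ r<R\}.
\]
Let $u\in C(\bar Q)\cap C^{2,1}(Q)$ satisfy \eqref{scaled}, and let $u\le b\cdot x+E(r)$ on $\bar Q\setminus Q$, where $|b|\le1/4$. Then $u(x,0)\le5|x|$ for $x\in U$ with $|x|<R$.
\end{proposition}

\begin{proof}
The hypotheses give $E(2r)\le4E(r)$, and $E(r)\le\delta r$ for $r\le R$. Fix $0\le\zeta\in C_c^\infty(1,2)$ with integral one, and let $\Omega(r)=2\int_1^2E(\theta r)\zeta(\theta)\,d\theta$. Then $\Omega$ is smooth for $r>0$, and
\[
2E\le\Omega\le8E,\qquad r|\Omega'|+r^2|\Omega''|\le CE .
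\]
Put $d(x,s)=x_n+\Omega(r)$. Then $E(r)\le d\le2r$ on $\bar Q$. For small $\delta$, we have in $Q$
\[
|\nabla d-e_n|\le C\delta\le\tfrac12,\qquad|d_s|+|\nabla^2d|\le CE(r)/r^2.
\]
Define $f$ on $[0,2R]$ by $f(0)=0$ and
\[
f'(z)=2-\frac1\delta\int_0^{z/2}\frac{E(\rho)}{\rho^2}\,d\rho\in[1,2].
\]
Since $d/2\le r$, we have $f''(d)\le-E(r)/(2\delta r^2)$.

Let $W=b\cdot x+f(d)$. Then $1/4\le|\nabla W|\le4$ in $Q$, so
\begin{align*}
W_s-\tr(\tilde\cA(\nabla W)\nabla^2W)
&=f'(d)\big(d_s-\tr(\tilde\cA(\nabla W)\nabla^2d)\big)-f''(d)\,\tilde\cA(\nabla W)\nabla d\cdot\nabla d\\
&\ge\Big(\frac{\nu}{8\delta}-C\Big)\frac{E(r)}{r^2}>0
\end{align*}
if $\delta$ is small. Hence $u-W$ cannot attain its maximum over $\bar Q$ in $Q$. On $\bar Q\setminus Q$ we have $W\ge b\cdot x+d\ge u$. Thus $u\le W$ in $Q$, and $W(x,0)\le|x|/4+4|x|$.
\end{proof}

Fix $R_0\in(0,1]$ with $\int_0^{R_0}\omega(r)r^{-1}dr\le\delta/2$.

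\begin{theorem}\label{bthm}
There is a constant $C_*\ge4$ with the following property. Let $0<\tau\le T$. Let $p$ be a solution of \eqref{ibvp} that is continuous and satisfies $|\bar p|\le M$ on $\bar U\times[T-\tau,T]$. Put
\begin{equation}\label{lam}
\lambda=C_*\big(\Lambda(T)+M+(M^2/\tau)^{1/m}\big).
\end{equation}
Then $|p(x,t)-p(x_0,t)|\le5\lambda|x-x_0|$ for all $x_0\in\Gamma$, $x\in\bar U$ and $t\in[T-\tau/2,T]$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{R}
R=\min\{R_0,(\tau/(2\lambda^a))^{1/2}\}.
\end{equation}
By \eqref{lam}, \eqref{Lambda} and \eqref{J},
\begin{equation}\label{small}
\frac{M}{\lambda R}\le CC_*^{-m/2},\qquad\frac{J_T(\lambda^a)}{\lambda^{m/2}}\le2\Big(\frac{\lambda}{\Lambda(T)}\Big)^{a-1}\le2C_*^{a-1}.
\end{equation}
For large $C_*$ we have $2M\le\nu\lambda R$, and $\Lip\Psi(t)\le\lambda$ for $t\le T$. Hence
\begin{equation}\label{far}
|p(x,t)-p(y,t)|\le\lambda(\nu R+|x-y|)\qquad(x,y\in\bar U,\ T-\tau\le t\le T).
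\end{equation}
This settles the case $|x-x_0|\ge R$.

For the other case, choose coordinates with $x_0=0$ and $e=e_n$ in \eqref{dom}. Set
\begin{gather*}
u(x,s)=\frac{p(x,t+\lambda^as)-\Psi(0,t)}\lambda,\qquad b=\frac{\nabla\Psi(0,t)}\lambda,\\
E(r)=r\omega(r)+\frac{\hat\sigma_T(\lambda^ar^2)}\lambda+\frac{Mr^2}{\lambda R^2}.
\end{gather*}
For $-R^2\le s\le0$, the time $t+\lambda^as$ lies in $[T-\tau,T]$. By concavity of $\omega$ and $\hat\sigma_T$, the function $E$ has the monotonicity properties required in Proposition \ref{barrier}. The substitution $h=\lambda^ar^2$ and \eqref{small} give
\[
\int_0^R\frac{E(r)}{r^2}\,dr\le\frac\delta2+\frac{J_T(\lambda^a)}{\lambda^{m/2}}+\frac M{\lambda R}\le\delta
\]
for large $C_*$. At a point of $\bar Q\setminus Q$, either $x\in\Gamma$ and $\bar p=0$, or $r=R$ and $|\bar p|\le M$. In both cases $|u-b\cdot x|\le E(r)$. Now apply Proposition \ref{barrier} to $u$ and to $-u$.
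\end{proof}

\section{$L^\infty$-estimates for the gradient}\label{grad}

We begin with an estimate that is local in time.

\begin{theorem}\label{local}
Under the assumptions of Theorem \ref{bthm},
\begin{equation}\label{localest}
\Lip p(T)\le6C_*\big(\Lambda(T)+M+(M^2/\tau)^{1/m}\big).
\end{equation}
\end{theorem}

\begin{proof}
Take $\lambda$ and $R$ from \eqref{lam} and \eqref{R}. Let $u(x,s)=p(x,T+\lambda^as)/\lambda$ and $f(r)=6r-r^2/(2R)$. Consider
\[
Z(x,y,s)=u(x,s)-u(y,s)-f(|x-y|)+\nu s/R
\]
for $x,y\in\bar U$, $|x-y|\le R$ and $-R^2\le s\le0$. Clearly $Z\le0$ if $x=y$. The same holds if $x$ or $y$ lies on $\Gamma$, by Theorem \ref{bthm}, and if $|x-y|=R$ or $s=-R^2$, by \eqref{far}.

Suppose $Z$ has a positive maximum at $(x,y,s)$. Put $e=(x-y)/|x-y|$ and $\Theta=\nabla^2u(x,s)-\nabla^2u(y,s)$. Then
\[
\nabla u(x,s)=\nabla u(y,s)=\xi:=f'(|x-y|)e,\qquad5\le|\xi|\le6.
\]
The second derivatives of $Z$ in the directions $(\zeta,\zeta)$, $\zeta\in\R^n$, give $\Theta\le0$. The direction $(e,-e)$ gives $\Theta e\cdot e\le4f''=-4/R$. Therefore
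\[
0\le Z_s=\tr(\tilde\cA(\xi)\Theta)+\nu/R\le-3\nu/R,
\]
a contradiction. So $Z\le0$. Taking $s=0$, and using \eqref{far} for $|x-y|>R$, we obtain $\Lip p(T)\le6\lambda$.
\end{proof}

\begin{proposition}\label{exist}
{\rm (i)} If $p_0\in C(\bar U)$ and $p_0=\Psi(0)$ on $\Gamma$, then \eqref{ibvp} has a unique solution, and it is continuous on $\bar U\times[0,\infty)$. The solution $p^*$ with $p_0=\Psi(0)$ satisfies
\begin{equation}\label{pstar}
\Lip p^*(t)\le C\Lambda(t)\qquad(t>0).
\end{equation}

{\rm (ii)} If $\alpha\ge\alpha_*$, then \eqref{ibvp} has a unique solution for every $p_0\in L^\alpha(U)$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{contr}.

(i) For $0<\eps\le1$, let $p^\eps$ be given by Theorem \ref{classical}(i) with $F(\xi)=X(\xi)+\eps\xi$. By the maximum principle, these functions are uniformly bounded on each $\bar U\times[0,T]$. The proofs of Theorems \ref{bthm} and \ref{local} use the equation only through \eqref{scaled}. So for any $0<t_0<T$, the numbers $\Lip p^\eps(t)$ are bounded uniformly for $t\in[t_0,T]$ and small $\eps$. By Theorem \ref{classical}(ii), a subsequence converges in $C^{2,1}_{\rm loc}(U\times(0,\infty))$ to a function $p$ with $\cL p=0$. The Lipschitz bound shows that $p$ attains the boundary data continuously for $t>0$.

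Given $x_1\in\bar U$ and $\eta>0$, the functions
\[
p_0(x_1)\pm\Big(\eta+A\big(|x-x_1|^2+2n(K(0)+1)t\big)\Big)
\]
are upper and lower barriers for all $p^\eps$ on $\bar U\times[0,1]$ if $A$ is large. This gives continuity at $t=0$.

To obtain \eqref{pstar}, use Lemma \ref{ref} and Theorem \ref{local} with $\tau=T=t$, noting that
\begin{equation}\label{MM}
\cM(t)+(\cM(t)^2/t)^{1/m}\le2\Lambda(t).
\end{equation}

(ii) Choose $p_0^j\in\Psi(0)+C_c(U)$ converging to $p_0$ in $L^\alpha$. By \eqref{contr}, the solutions $p^j$ converge in $C([0,T];L^\alpha)$ for every $T$. Moreover,
\[
\sup_j\|(|p_0^j-\Psi(0)|-k)_+\|_{L^\alpha}\to0\quad\text{as }k\to\infty.
\]
So \eqref{sm2}, with $\tilde p=p^*$ and $k$ large, bounds $p^j$ uniformly on each $\bar U\times[t_0,T]$. We pass to the limit by Theorems \ref{local} and \ref{classical}(ii), as in (i).
\end{proof}

We can now prove the main estimate in terms of the initial and boundary data.

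\begin{theorem}\label{main}
Let $U$ satisfy \eqref{dom}, let $1<\alpha<\infty$, and let $p$ solve \eqref{ibvp}. Let $\cN=\|\bar p(0)\|_{L^\alpha}$ and $t>0$.

{\rm (i)} If $\alpha>\alpha_*$, then
\begin{equation}\label{main1}
\|\nabla p(t)\|_{L^\infty}\le\Lip p(t)\le C\Big(\Lambda(t)+t^{-\frac{n+\alpha}\kappa}\cN^{\frac{2\alpha}\kappa}\Big).
\end{equation}

{\rm (ii)} If $\alpha\ge\alpha_*$ and $t\ge2C_0\cN^a$, then
\begin{equation}\label{main2}
\|\bar p(t)\|_{L^\infty}+\Lip p(t)\le C\Lambda(t).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{pstar}, Theorem \ref{smooth} applies on $(0,t]$ with $\tilde p=p^*$, $G=C\Lambda(t)$ and $\cN_0=\cN$.

If $t\ge2C_0\cN^a$, then \eqref{sm2} with $k=0$ and Lemma \ref{ref} give $|\bar p|\le C\cM(t)$ on $\bar U\times[t/2,t]$. Theorem \ref{local} and \eqref{MM} yield (ii).

It remains to prove (i) for $t<2C_0\cN^a$. Let
\[
M_1=t^{-n/\kappa}\cN^{m\alpha/\kappa}=\cN(\cN^a/t)^{n/\kappa}\ge c\cN .
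\]
The second term in \eqref{sm1} is a weighted geometric mean:
\[
\cN(G^a/t)^{n/(2\alpha)}=M_1^{\kappa/(m\alpha)}\big(G^{m/2}t^{1/2}\big)^{an/(m\alpha)}.
\]
It is at most $M_1+C\cM(t)$ if $t\le G^a$, and at most $\cN\le CM_1$ otherwise. Hence $|\bar p|\le C(M_1+\cM(t))$ on $\bar U\times[t/2,t]$. Since $t\le CM_1^a$,
\[
M_1\le C(M_1^2/t)^{1/m}=Ct^{-(n+\alpha)/\kappa}\cN^{2\alpha/\kappa}.
\]
Theorem \ref{local} and \eqref{MM} now give \eqref{main1}.
\end{proof}

In the setting of \cite{HK2}, the estimates take the following form.

\begin{corollary}\label{cor}
Let $U$ be a $C^2$ domain and $\Psi\in C^{2,1}(\bar U\times[0,\infty))$. Put $\mathcal E(t)=1+\|\nabla\Psi(t)\|_{L^\infty}+\|\nabla^2\Psi(t)\|_{L^\infty}$.

{\rm (i)} If $\alpha>\alpha_*$, $t>0$ and $\tau=\min\{t,1\}$, then
\[
\|\nabla p(t)\|_{L^\infty}\le C\sup_{[t-\tau,t]}\Big(\mathcal E+\|\Psi_t\|_{L^\infty}^{\frac2{2-a}}\Big)+C\tau^{-\frac{n+\alpha}\kappa}\|\bar p(t-\tau)\|_{L^\alpha}^{\frac{2\alpha}\kappa}.
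\]

{\rm (ii)} If $\alpha\ge\alpha_*$, then
\[
\limsup_{t\to\infty}\|\nabla p(t)\|_{L^\infty}\le C\limsup_{t\to\infty}\Big(\mathcal E(t)+\|\Psi_t(t)\|_{L^\infty}^{\frac1{1-a}}\Big).
\]
\end{corollary}

\begin{proof}
Take $\omega$ linear. Any $x,y\in\bar U$ are joined in $\bar U$ by a path of length at most $C|x-y|$, so $\cD(T)\le C\sup_{[0,T]}\mathcal E$. We use \eqref{intro2} with $\beta=1$. For (i), apply \eqref{main1} with initial time $t-\tau$. For (ii), apply \eqref{main2} with initial time $t_0$, let $t\to\infty$, and then let $t_0\to\infty$.
\end{proof}

\begin{remark}
Inserting the $L^\alpha$ bounds of \cite{HIKS}, recalled in \cite[Theorem 3.1]{HK2}, into Corollary \ref{cor}(i) gives versions of \cite[Theorems 7.2 and 7.3]{HK2} in the same norms of the data, with no exponential factor.
\end{remark}

\section{$L^\infty$-estimates for the time derivative}\label{time}

We compare the solution with a time-dilated copy of itself, as in \cite{BC}. In place of homogeneity we use the identity in \eqref{ell}.

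\begin{proposition}\label{ptlocal}
Let $p$ solve \eqref{ibvp}, and let $0<\tau<T$. Suppose that for $t,t'\in[T-\tau,T]$,
\[
\Lip p(t)\le G,\qquad\max_{x\in\Gamma}|\Psi(x,t)-\Psi(x,t')|\le\cB|t-t'|.
\]
Then
\begin{equation}\label{ptest}
\|p_t(T)\|_{L^\infty}\le\cB+\sqrt{\frac{nH(G)}{2\tau}}.
\end{equation}
\end{proposition}

\begin{proof}
Shift time so that the interval is $[0,\tau]$. Fix $\theta\in(0,1)$, $\mu>0$ and $k>n(1-\theta)^2/\mu$. On $\bar U\times\bar U\times[0,\tau]$, let
\[
Z(x,y,t)=p(x,t)-p(y,\theta^2t)-\mu\cR\Big(\frac{x-y}\mu\Big)-\frac\mu2H(G)-(1-\theta^2)\cB t-kt .
\]
If $t=0$, $x\in\Gamma$ or $y\in\Gamma$, then $p(x,t)-p(y,\theta^2t)\le G|x-y|+(1-\theta^2)\cB t$. So $Z\le0$ there, by \eqref{young}.

Suppose $Z$ has a positive maximum at $(x,y,t)$, and put $v=(x-y)/\mu$. Then
\[
\nabla p(x,t)=\nabla p(y,\theta^2t)=\nabla\cR(v).
\]
The second derivatives of $Z$ in the directions $(\zeta,\theta\zeta)$, $\zeta\in\R^n$, give
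\[
\nabla^2p(x,t)-\theta^2\nabla^2p(y,\theta^2t)\le\frac{(1-\theta)^2}\mu\nabla^2\cR(v).
\]
Multiply by $\cA(\nabla\cR(v))$ and take the trace. By \eqref{ell},
\[
p_t(x,t)-\theta^2p_t(y,\theta^2t)\le n(1-\theta)^2/\mu<k .
\]
This contradicts $Z_t\ge0$. Hence $Z\le0$.

Set $x=y$ and $t=\tau$, let $k\downarrow n(1-\theta)^2/\mu$, and take the infimum over $\mu$. We obtain
\[
p(x,\tau)-p(x,\theta^2\tau)\le(1-\theta^2)\cB\tau+(1-\theta)\sqrt{2nH(G)\tau}.
\]
Divide by $(1-\theta^2)\tau$ and let $\theta\uparrow1$. The same argument applies to $-p$.
\end{proof}

\begin{theorem}\label{ptmain}
Let $p$ solve \eqref{ibvp}. For $t>0$, let $\cB(t)$ be the Lipschitz constant in time of $\Psi$ on $\Gamma\times[t/2,t]$.

{\rm (i)} If $\alpha>\alpha_*$, then
\[
\|p_t(t)\|_{L^\infty}\le\cB(t)+C\Lambda(t)^{m/2}t^{-1/2}+Ct^{-1-n/\kappa}\cN^{m\alpha/\kappa}.
\]

{\rm (ii)} If $\alpha\ge\alpha_*$ and $t\ge4C_0\cN^a$, then $\|p_t(t)\|_{L^\infty}\le\cB(t)+C\Lambda(t)^{m/2}t^{-1/2}$.

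{\rm (iii)} If $\alpha\ge\alpha_*$ and $\Lambda(t)^m/t\to0$ as $t\to\infty$, then
\[
\limsup_{t\to\infty}\|p_t(t)\|_{L^\infty}\le\limsup_{t\to\infty}\cB(t).
\]
\end{theorem}

\begin{proof}
Apply \eqref{ptest} with $T=t$, $\tau=t/2$ and $G$ given by Theorem \ref{main}. Parts (i) and (ii) follow from $H(G)\le CG^m$ and $m(n+\alpha)=\kappa+2n$. Part (iii) follows from (ii).
\end{proof}

\section{Optimality of the estimates}\label{opt}

We first consider the initial data. Fix a radial function $\phi\in C^2(\R^n)$ that equals $1$ for $|x|\le1/2$ and $0$ for $|x|\ge1$, and whose radial derivative in between is $-c[(r-\frac12)(1-r)]^{1/(1-a)}$. Then $|\nabla^2\phi|\le C|\nabla\phi|^a$. Fix a ball $B_{2R_1}(x_1)\subset U$.

\begin{lemma}\label{bump}
Let $\Psi=\Psi(x)$, $\cN>0$ and $0<R\le R_1$. Put
\[
\varphi(x)=M\phi\Big(\frac{x-x_1}R\Big),\qquad M=\frac{\cN R^{-n/\alpha}}{\|\phi\|_{L^\alpha(\R^n)}},
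\]
so that $\|\varphi\|_{L^\alpha}=\cN$. The solution with $p_0=\Psi+\varphi$ satisfies
\[
\|p(t)-\varphi\|_{L^\infty}\le\|\Psi\|_{L^\infty}+C_2M\,t\,\cN^{-a}R^{-\kappa/\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{ell},
\[
|\cL\varphi|\le CK(|\nabla\varphi|)|\nabla^2\varphi|\le CM^{1-a}R^{-m}=C_2M\cN^{-a}R^{-\kappa/\alpha}.
\]
Compare $p$ with $\varphi\pm(\|\Psi\|_{L^\infty}+t\|\cL\varphi\|_{L^\infty})$.
\end{proof}

\begin{theorem}\label{opti}
There is $c_0\in(0,1]$ such that the following hold for $\Psi=0$ and all $\cN\ge1$.

{\rm (i)} If $\alpha>\alpha_*$ and $0<t\le c_0\cN^a$, there is $p_0\in C_c^2(U)$ with $\|p_0\|_{L^\alpha}=\cN$ such that
\[
\|\nabla p(t)\|_{L^\infty}\ge ct^{-\frac{n+\alpha}\kappa}\cN^{\frac{2\alpha}\kappa},\qquad\sup_{t'\ge t}\|p_t(t')\|_{L^\infty}\ge ct^{-1-\frac n\kappa}\cN^{\frac{m\alpha}\kappa}.
\]

{\rm (ii)} If $\alpha=\alpha_*$ and $0<t\le c_0\cN^a$, or if $\alpha<\alpha_*$ and $t>0$, then $\|\nabla p(t)\|_{L^\infty}$ is unbounded over $p_0\in C_c^2(U)$ with $\|p_0\|_{L^\alpha}=\cN$.
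\end{theorem}

\begin{proof}
Use Lemma \ref{bump}. Whenever
\begin{equation}\label{Rcond}
4C_2t\le\cN^aR^{\kappa/\alpha},
\end{equation}
we have $p(x_1,t)\ge3M/4$ and $p(\cdot,t)\le M/4$ on $\partial B_R(x_1)$. Hence $\|\nabla p(t)\|_{L^\infty}\ge M/(2R)$. In case (ii), condition \eqref{Rcond} holds for all small $R$, and $M/R\to\infty$ as $R\to0$.

In case (i), choose $R$ so that equality holds in \eqref{Rcond}. Then $R\le R_1$ if $c_0$ is small, and
\[
M=ct^{-n/\kappa}\cN^{m\alpha/\kappa},\qquad M/R=ct^{-(n+\alpha)/\kappa}\cN^{2\alpha/\kappa}.
\]
This proves the first inequality. Since $\cN\ge1$, $t\le\cN^a$ and $\kappa<2\alpha$, we have $\cN t^{-n/(2\alpha)}\le\cN(\cN^a/t)^{n/\kappa}\le CM$. So \eqref{sm1}, with $\tilde p=0$ and $G=1$, gives $\|p(\theta t)\|_{L^\infty}\le C\theta^{-n/(2\alpha)}M\le M/2$ for a large constant $\theta$. By the mean value theorem, $|p_t(x_1,t')|\ge M/(4\theta t)$ for some $t'\in(t,\theta t)$.
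\end{proof}

At $t=c_0\cN^a$ the gradient can thus still exceed $c\cN$, while $\Lambda=1$. So the waiting time in Theorem \ref{main}(ii) has the optimal order.

We turn to the boundary data. The solutions $p=\Psi=b\cdot x$ show that the linear dependence on $\cD$ cannot be improved. The next theorem deals with the dependence on $\sigma_T$.

\begin{theorem}\label{optb}
Let $U$ be the unit ball and $T>0$. Let $\sigma\in C([0,\infty))\cap C^1((0,\infty))$ be concave and nondecreasing, with $\sigma(0)=0$. Take
\[
\Psi(x,t)=-\sigma((T-t)_+),\qquad p_0=\Psi(0),
\]
so that $\cD=0$, $\cN=0$ and $\sigma_T=\sigma$ on $[0,T]$.

{\rm (i)} If $J_T(T)<\infty$, then
\[
c\Lambda(T)\le1+\|\nabla p(T)\|_{L^\infty}\le C\Lambda(T),
\]
with constants independent of $\sigma$ and $T$.

{\rm (ii)} If $J_T(T)=\infty$, then $\|\nabla p(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$.
\end{theorem}

\begin{proof}
In case (ii) the solution exists on $[0,T)$, because $\Psi$ is Lipschitz on $[0,T']$ for each $T'<T$. The upper bound in (i) is \eqref{pstar}.

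\textbf{Step 1.} Given $G\ge1$, put $s_G=K(G)G$, $\eta=(1-a)K(G)$ and $\tau=\min\{T,1/\eta\}$. Then $s_Gg(s_G)=G$, and $(sg(s))'\le1/\eta$ on $[0,s_G]$. Suppose that
\begin{equation}\label{big}
J_T(\tau)>4(n+2)s_G/\sqrt\eta .
\end{equation}
By Fubini's theorem, $J_T(\tau)\le2\int_0^\tau\sigma'(h)h^{-1/2}dh$. Approximate the nonincreasing function $\sigma'$ from below by step functions, and scale down if necessary. This gives finitely many $b_j>0$ and $h_j\in(0,\tau]$ with
\begin{equation}\label{steps}
(n+2)\sum_jb_j\chi_{(0,h_j)}\le\sigma',\qquad\sum_jb_j\sqrt{\eta h_j}=s_G .
\end{equation}

For $t\in[0,T]$, let $\sum'$ denote the sum over those $j$ with $h_j>T-t$. For these $j$ let $\rho_j(t)=\sqrt{\eta(t-T+h_j)}\in(0,1]$. Define
\[
z(r,t)=\sum\nolimits'b_j\rho_jr^{1+1/\rho_j},\qquad W(x,t)=-\sigma(T-t)-\int_{|x|}^1z(r,t)\,g(z(r,t))\,dr .
\]
The function $z$ is continuous and nondecreasing in $t$, and $0\le z\le z(1,T)=s_G$. Moreover,
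\[
X(\nabla W)=\sum\nolimits'b_j\rho_j|x|^{1/\rho_j}x.
\]
Thus $W$ is continuous, and it is $C^{2,1}$ for $t<T$ except at the times $T-h_j$. Away from those times,
\[
\nabla\cdot X(\nabla W)=\sum\nolimits'b_j(1+n\rho_j)|x|^{1/\rho_j}\le(n+1)\sum\nolimits'b_j,
\]
and
\[
\partial_t\int_{|x|}^1zg(z)\,dr\le\frac1\eta\,\partial_t\int_0^1z\,dr=\frac1\eta\sum\nolimits'b_j\,\partial_t\frac{\rho_j^2}{1+2\rho_j}\le\sum\nolimits'b_j .
\]
By \eqref{steps}, $\cL W\ge\sigma'(T-t)-(n+2)\sum'b_j\ge0$.

Since $W=p$ on the parabolic boundary, comparison on successive time intervals gives $p\le W$. The two functions agree on $\Gamma$, so
\begin{equation}\label{low}
\|\nabla p(t)\|_{L^\infty}\ge z(1,t)\,g(z(1,t))
\end{equation}
for $t<T$, and also for $t=T$ in case (i). The right-hand side is continuous and equals $G$ at $t=T$.

\textbf{Step 2.} In case (ii), condition \eqref{big} holds for every $G$, and \eqref{low} gives the claim.

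In case (i), take $G=1+\|\nabla p(T)\|_{L^\infty}$. By \eqref{low}, condition \eqref{big} must fail. So $J_T(\tau)\le CG\sqrt{K(G)}\le CG^{m/2}$. Since $G^a\le C/\eta$, it follows from \eqref{J} that
\[
J_T((\theta G)^a)\le C\theta^{a/2}G^{m/2}\quad\text{for all }\theta\ge1.
\]
As $a<m$, this is at most $(\theta G)^{m/2}$ for a large constant $\theta$. Hence $\Lambda(T)\le\theta G$.
\end{proof}

\begin{remark}
For $\sigma(h)=Lh^\beta$ with $1/2<\beta\le1$, we have $J_T(\tau)\ge L\min\{\tau,T\}^{\beta-1/2}$. So Theorem \ref{optb} shows that the minimum in \eqref{intro2} is attained up to a constant factor. It also shows that the gradient can blow up for data that are only $C^{1/2}$ in time.
\end{remark}

\section{The global attractor}\label{attr}

Let $\Psi=\Psi(x)$, so that $\Lambda=1+\cD$ is constant. By Proposition \ref{exist}(i), \eqref{contr} and density, problem \eqref{ibvp} generates a contraction semigroup $S(t)$ on $L^\alpha(U)$ for each $\alpha\in(1,\infty)$. For $\alpha\ge\alpha_*$ its orbits are the solutions in Proposition \ref{exist}(ii). A global attractor is a compact invariant set that attracts every bounded set.

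\begin{theorem}\label{attractor}
{\rm (i)} Let $\alpha\ge\alpha_*$. There is a unique stationary solution $p_\infty$. For $t>4C_0\cN^a$ and $2\le s<\infty$,
\begin{equation}\label{conv}
\|p(t)-p_\infty\|_{L^\infty}\le C\Lambda e^{-ct/\Lambda^a},\qquad\|\nabla p(t)-\nabla p_\infty\|_{L^s}\le C\Lambda e^{-ct/(s\Lambda^a)}.
\end{equation}
A ball of $W^{1,\infty}(U)$ absorbs every bounded subset of $L^\alpha(U)$, and $\{p_\infty\}$ is the global attractor.

{\rm (ii)} Let $1<\alpha<\alpha_*$. Then $S(t)$ has no bounded absorbing set in $L^\alpha(U)$, and hence no global attractor.
\end{theorem}

\begin{proof}
(i) The absorbing ball is given by \eqref{main2}. By Lemma \ref{ref}, $\|p^*(h)-\Psi\|_{L^\infty}\le C\Lambda$ for all $h\ge0$. Apply \eqref{sm2} to $p^*(\cdot+h)$ and $p^*$, with $G=C\Lambda$ and $k=0$. For $t\ge C\Lambda^a$ this gives
\[
\|p^*(t+h)-p^*(t)\|_{L^\infty}\le C\Lambda e^{-ct/\Lambda^a}.
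\]
For smaller $t$ the same bound follows from Lemma \ref{ref}. So $p^*(t)$ converges uniformly, at this rate, to a function $p_\infty$ with $\Lip p_\infty\le C\Lambda$. By \eqref{contr}, $p_\infty$ is a fixed point of the semigroup, and so it is a stationary solution. Applying \eqref{sm2} to $p$ and $p^*$ now gives the first estimate in \eqref{conv}. This implies that $p_\infty$ is unique and that $\{p_\infty\}$ is the global attractor.

Let $w=p-p_\infty$. By \eqref{main2}, $|\nabla w(t)|\le C\Lambda$, which gives the second estimate for $t\le\Lambda^a$. For $t\ge\Lambda^a$, Theorem \ref{ptmain}(ii) gives $|p_t|\le C\Lambda^{1-a}$. Test the equation for $w$ with $(|w|-k)_+\sgn w$ and let $k\downarrow0$. We get
\[
c\Lambda^{-a}\int_U|\nabla w|^2dx\le\int_U|p_t||w|\,dx\le C\Lambda^{2-a}e^{-ct/\Lambda^a}.
\]
Interpolation between $L^2$ and $L^\infty$ completes the proof of \eqref{conv}.

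(ii) Fix any $\cN>0$ and $t>0$, and let $R\to0$ in Lemma \ref{bump}. Then $M\to\infty$, and $R^{-\kappa/\alpha}\to0$ because $\kappa<0$. For small $R$ we therefore have $p(t)\ge M/2$ on $B_{R/2}(x_1)$. Hence
\[
\sup\big\{\|S(t)p_0\|_{L^\alpha}:\ \|p_0-\Psi\|_{L^\alpha}\le\cN\big\}\ge c\cN\quad\text{for all }t>0 .
\]
Since $\cN$ is arbitrary, no bounded set is absorbing. A bounded neighborhood of a global attractor would be such a set.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} P. D. S. Andrade and C. Torres-Latorre, \emph{Boundary estimates for parabolic non-divergence equations in $C^1$ domains}, arXiv:2604.04819.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. 58 (2009).

\bibitem{Ant} C. A. Antonini, \emph{Schauder estimates for quasilinear parabolic equations with general Orlicz growth}, arXiv:2610.27426.

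\bibitem{ABHI} E. Aulisa, L. Bloshanskaya, L. Hoang and A. Ibragimov, \emph{Analysis of generalized Forchheimer flows of compressible fluids in porous media}, J. Math. Phys. 50 (2009).

\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{Bog} V. B\"ogelein, \emph{Global gradient bounds for the parabolic $p$-Laplacian system}, arXiv:1309.7165.

\bibitem{CH} E. Celik and L. Hoang, \emph{Maximum estimates for generalized Forchheimer flows in heterogeneous porous media}, arXiv:1510.09000.

\bibitem{CD} Y. Z. Chen and E. DiBenedetto, \emph{Boundary estimates for solutions of nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 395 (1989).

\bibitem{CoH} T. Coulhon and D. Hauer, \emph{Regularisation effects of nonlinear semigroups}, arXiv:1604.08737.

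\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{HIKS} L. Hoang, A. Ibragimov, T. Kieu and Z. Sobol, \emph{Stability of solutions to generalized Forchheimer equations of any degree}, J. Math. Sci. 210 (2015).

\bibitem{HK1} L. Hoang and T. Kieu, \emph{Interior estimates for generalized Forchheimer flows of slightly compressible fluids}, arXiv:1404.6517.

\bibitem{HK2} L. Hoang and T. Kieu, \emph{Global estimates for generalized Forchheimer flows of slightly compressible fluids}, arXiv:1502.04732.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

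\bibitem{Lie86} G. M. Lieberman, \emph{The first initial-boundary value problem for quasilinear second order parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 347--387.

\bibitem{Lie93} G. M. Lieberman, \emph{Boundary and initial regularity for solutions of degenerate parabolic equations}, Nonlinear Anal. 20 (1993).

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\end{thebibliography}
\end{document}
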